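# A short proof of Erman's case of the Buchsbaum–Eisenbud–Horrocks conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erman proved that a graded module of codimension $c$, whose regularity is small compared with the degrees of its relations, satisfies $\beta_j\ge\beta_0\binom cj$. His proof combines the Boij–Söderberg decomposition theorem with a multivariable optimization. We give a one-page proof that uses neither. We pull the free resolution back to $\mathbb P^{j-1}\times\mathbb P^{c-j}$ and compare the dimensions of two cohomology groups.

## 1. Introduction

Let $k$ be any field, let $S=k[x_1,\dots,x_n]$ have the standard grading, and let $M\neq0$ be a finitely generated graded $S$-module. Let $F_\bullet$ be its minimal free resolution, with $F_i=\bigoplus_d S(-d)^{\beta_{i,d}}$. Put
$$
\beta_i=\operatorname{rank}F_i,\qquad 
\underline d_1=\min\{d:\beta_{1,d}\ne0\},\qquad
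\operatorname{reg}M=\max\{d-i:\beta_{i,d}\neq0\}.
$$
The Buchsbaum–Eisenbud–Horrocks conjecture predicts that $\beta_j\ge\binom cj$, where $c=\operatorname{codim}M$; see the survey [BG]. We reprove the main theorem of [Er1].

**Theorem 1 (Erman).** *Suppose that $M$ has codimension $c$, is generated in degrees $\le 0$, and satisfies $\operatorname{reg}M\le2\underline d_1-2$. Then*
$$
\beta_j\ \ge\ \beta_0\binom cj\qquad\text{for } j=0,\dots,c .
$$

As in [Er1], $M$ need not be Cohen–Macaulay or generated in a single degree.

### Previous work

Erman's proof has two parts. First, the Betti table of $M$ is written as a positive combination of pure diagrams. This uses Eisenbud and Schreyer's proof of the Boij–Söderberg conjectures [ES], and its extension to non-Cohen–Macaulay modules by Boij and Söderberg [BS]. Second, the entries of the relevant pure diagrams are minimized through a series of calculus lemmas.

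Boocher and Wigglesworth [BW] strengthened the conclusion when $M$ is generated in degree $0$ and $\underline d_1\ge2$. They proved that $\sum_j\beta_j\ge\frac32\,2^c\beta_0$ for $c\ge3$, and that $\beta_j\ge2\beta_0\binom cj$ for $c\ge9$ and $1\le j\le\lceil c/2\rceil$. They replace Erman's initial reduction by a termwise comparison, but they use both the decomposition theorem and Erman's bound. The more recent estimates in [Er2] also rest on the decomposition theorem. I know of no earlier proof of Theorem 1 that avoids it.

### What is new

We prove the following inequality directly. Theorem 1 follows from the case $r=2a$.

**Theorem 2.** *Suppose that $M$ has codimension $c\ge1$ and is generated in degrees $\le0$. Let $a,r$ be integers with $0\le a<\underline d_1$ and $r\ge\operatorname{reg}M$. Then, for $1\le j\le c$,*
$$
\beta_j\binom{r-a+c-1}{c-1}\ \ge\ \beta_0\binom{a+j-1}{j-1}\binom{r+c}{c-j}.
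$$

Both parts of the earlier proof disappear. A long exact sequence argument replaces the decomposition theorem, and one term of Vandermonde's identity replaces the optimization. Non-Cohen–Macaulay modules and the endpoints $j=1,c$ need no separate treatment.

Two ideas are borrowed from Eisenbud and Schreyer [ES]: testing a resolution against the cohomology of a vector bundle (developed further in [EE]), and obtaining the test bundle from a product of projective spaces by multiplying polynomials. No result of those papers is used. The observation here is that one explicit line bundle on a product of two projective spaces isolates $\beta_0$ and $\beta_j$, with weights that are easy to compare.

### The facts we use

Write $h^t=\dim_k H^t$. We need the cohomology of line bundles on $\mathbb P^m$ [Ha, Theorem III.5.1]. The following statements also hold, trivially, for $m=0$.

* **(A)** If $u\ge0$, then $h^0(\mathcal O(u))=\binom{u+m}{m}$.
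* **(B)** If $u<0$, then $h^m(\mathcal O(u))=\binom{-u-1}{m}$, and all other cohomology of $\mathcal O(u)$ vanishes.
* **(C)** If $t>0$ and $u\ge-t$, then $H^t(\mathcal O(u))=0$.

We also need the Künneth formula
$$
H^t(\mathbb P^p\times\mathbb P^q,\mathcal O(u,v))=\bigoplus_s H^s(\mathbb P^p,\mathcal O(u))\otimes H^{t-s}(\mathbb P^q,\mathcal O(v)).
$$

## 2. The proof

**Proof of Theorem 2.** Extending the field changes neither the graded Betti numbers nor the codimension, so assume that $k$ is algebraically closed. Since $F_\bullet$ is minimal, the least degree of a generator of $F_i$ increases strictly with $i$. Hence
$$
a+i\le d\le r+i\qquad\text{whenever } i\ge1\text{ and }\beta_{i,d}\ne0. \tag{1}
$$

*Step 1: an exact complex.* The support of $\widetilde M$ in $\mathbb P^{n-1}$ has dimension $n-1-c$ (it is empty if $c=n$). It therefore misses a general linear subspace $\mathbb P^{c-1}$. View each $\mathbb P^m$ as the space of nonzero binary forms of degree $m$, up to scalars. Multiplication of forms is bilinear and has no zero divisors, so it defines a morphism
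$$
f\colon\ \mathbb P^{j-1}\times\mathbb P^{c-j}\longrightarrow\mathbb P^{c-1}\subseteq\mathbb P^{n-1},\qquad f^*\mathcal O(1)=\mathcal O(1,1).
$$
Off the support of $\widetilde M$, the complex $\widetilde F_\bullet$ is a bounded exact complex of vector bundles. It is thus locally split there, and its pullback by $f$ is exact. Twisting this pullback by $\mathcal O(a,r+j)$ gives a bounded exact complex
$$
\cdots\to E_2\to E_1\to E_0\to0,\qquad E_i=\bigoplus_d\mathcal O(a-d,\ r+j-d)^{\beta_{i,d}} .
$$
Put $K_0=E_0$ and $K_i=\ker(E_i\to E_{i-1})$ for $i\geq 1$. The short exact sequence $0\to K_i\to E_i\to K_{i-1}\to0$ gives $h^{i-1}(K_{i-1})\le h^{i-1}(E_i)+h^i(K_i)$. Summing over $i\ge1$, we get
$$
h^0(E_0)\ \le\ \sum_{i\ge1}h^{i-1}(E_i). \tag{2}
$$

*Step 2: only $i=j$ contributes to (2).* Take a summand $\mathcal O(a-d,r+j-d)$ of $E_i$ with $i\ge1$. By (1) we have $a-d<0$. So by (B) and Künneth, $H^{i-1}$ of this summand is
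$$
H^{j-1}\big(\mathbb P^{j-1},\mathcal O(a-d)\big)\otimes H^{i-j}\big(\mathbb P^{c-j},\mathcal O(r+j-d)\big). \tag{3}
$$
The second factor is zero for $i<j$. It is zero for $i>j$ by (C), because $r+j-d\ge-(i-j)$ by (1). Hence
$$
h^0(E_0)\le h^{j-1}(E_j). \tag{4}
$$

*Step 3: count dimensions.* For $i=j$ we have $r+j-d\ge0$. By (A) and (B), the space (3) then has dimension
$$
\binom{d-a-1}{j-1}\binom{r+c-d}{c-j}\ \le\ \binom{r-a+c-1}{c-1}. \tag{5}
$$
Here we used $\binom xp\binom yq\le\binom{x+y}{p+q}$, which holds for nonnegative integers by Vandermonde's identity. So the right side of (4) is at most $\beta_j\binom{r-a+c-1}{c-1}$.

Each of the $\beta_0$ summands of $E_0$ has $d\le0$, and $r\ge a\ge0$ by (1). By (A) and Künneth, the left side of (4) is at least $\beta_0\binom{a+j-1}{j-1}\binom{r+c}{c-j}$. ∎

**Proof of Theorem 1.** The case $j=0$ is trivial, so let $1\le j\le c$. Put $a=\underline d_1-1$. Then $a\le\operatorname{reg}M\le2a$, so $a\ge0$. Theorem 2 with $r=2a$ gives
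$$
\frac{\beta_j}{\beta_0}\ \ge\ \binom{2a+c}{c-j}\,\frac{\binom{a+j-1}{j-1}}{\binom{a+c-1}{c-1}}
\ =\ \binom cj\prod_{i=j}^{c-1}\frac{1+\frac{2a}{i+1}}{1+\frac ai}. \tag{6}
$$
The equality follows from $\binom{2a+c}{c-j}=\binom cj\prod_{i=j+1}^{c}(1+\frac{2a}i)$ and $\binom{a+m}{m}=\prod_{i=1}^m(1+\frac ai)$. Every factor of the product in (6) is at least $1$, since $\frac2{i+1}\ge\frac1i$ for $i\ge1$. ∎

## 3. Complements

Nothing in this section is needed for Theorems 1 and 2.

### Two consequences

The first consequence is the lower bound in [Er2, Theorem 1.5], which was proved there by Boij–Söderberg theory.

**Corollary 3.** *If $M$ is generated in degree $0$ and has codimension $c\ge1$, then $\beta_j\ge\beta_0\binom cj\,c^{-\operatorname{reg}M}$ for $1\le j\le c$.*

*Proof.* Take $a=0$ and $r=\operatorname{reg}M$ in Theorem 2. We have $\binom{r+c}{c-j}\ge\binom cj$. Also $\binom{r+c-1}{c-1}\le c^r$, since the left side counts the monomials of degree $r$ in $c$ variables. ∎

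The second recovers the total bound $\frac32\,2^c\beta_0$ of [BW] for $c\ge8$, and improves it for $c\ge9$.

**Corollary 4.** *In Theorem 1, suppose also that $c\ge1$ and $\underline d_1\ge2$. Then*
$$
\beta_j\ge\beta_0\,\frac jc\binom{c+2}{j+2}\quad(1\le j\le c),
\qquad\text{and}\qquad
\sum_j\beta_j>\Big(2-\frac4c\Big)2^c\beta_0 .
$$

*Proof.* The $i$-th factor of the product in (6) equals $\frac{i}{i+1}\big(2-\frac{i-1}{a+i}\big)$, which is nondecreasing in $a$. Since $a\ge1$, the bound (6) is at least its value at $a=1$, namely $\frac jc\binom{c+2}{j+2}$. For the total bound, note that
$$
\sum_{j=1}^c j\binom{c+2}{j+2}>\sum_{m=0}^{c+2}(m-2)\binom{c+2}{m}=(c-2)2^{c+1}. \qquad ∎
$$

### Relation to pure diagrams

The estimate (5) also shortens the original proof for a reader who takes the decomposition theorem as given. Let $0=d_0<d_1<\dots<d_c$ be integers with $a+i\le d_i\le r+i$ for $i\ge1$, where $a\ge0$. Fix $1\le j\le c$ and write $d=d_j$. The $j$-th entry of the normalized pure diagram with these degrees is
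$$
\prod_{i=1}^{j-1}\frac{d_i}{d-d_i}\prod_{i=j+1}^c\frac{d_i}{d_i-d}
\ \ge\
\prod_{i=1}^{j-1}\frac{a+i}{d-a-i}\prod_{i=j+1}^c\frac{r+i}{r+i-d}
\ =\
\frac{\binom{a+j-1}{j-1}\binom{r+c}{c-j}}{\binom{d-a-1}{j-1}\binom{r+c-d}{c-j}} .
$$
The inequality holds factor by factor, as observed in [BW, §4]. When $r=2a$, the estimate (5) and the identity in (6) show that the last quotient is at least $\binom cj$. This replaces the calculus in [Er1, §3].

The formula also explains the twist chosen in Step 1. The extremal degree sequence contains two runs of consecutive integers, $a+1,\dots,a+j-1$ and $r+j+1,\dots,r+c$. These are exactly the values of $d$ for which $\mathcal O(a-d,r+j-d)$ has no cohomology on $\mathbb P^{j-1}\times\mathbb P^{c-j}$.
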